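\documentclass[11pt]{article}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,array,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cuts}{\rightsquigarrow}

\title{gCICY threefolds with and without mirrors:\\ Bott towers, mirror pairs, and a rigid example}
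\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a generalized complete intersection Calabi--Yau (gCICY) threefold need not have a mirror or a toric phase.
There is a configuration in a product of projective spaces whose general member is a rigid Calabi--Yau threefold with Hodge numbers $(40,0)$.
No Calabi--Yau threefold birational to it is a complete intersection, nef or not, in a smooth toric variety.
In every dimension $n\ge3$ there is also a gCICY whose deformation class has no maximally unipotent boundary point.

In the positive direction, the Batyrev--Borisov mirror of every ordinary CICY has a crepant resolution that is a gCICY.
All the constructions rest on a realization theorem: every Bott tower is the general member of a generalized configuration.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
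\section{Introduction}\label{sec:intro}

A generalized complete intersection Calabi--Yau manifold (gCICY), in the sense of Anderson, Apruzzi, Gao, Gray and Lee \cite{AAGGL}, is the last term of a chain of hypersurfaces that starts from a product of projective spaces.
Each defining line bundle comes from the ambient space, but its section need only exist on the preceding hypersurface.
The configuration matrix may therefore have negative entries.
These sections were described cohomologically in \cite{GG}, and many further examples appear in \cite{BH,CGW}.

Does every gCICY have a mirror, and does every gCICY become a toric complete intersection after a change of presentation or of birational model?
These two questions motivate Kanazawa's papers \cite{KanI,KanII}.
A version of the second, which asks for a gauged linear sigma model, was already raised in \cite{AAGGL}.
The evidence so far has been positive.
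Berglund and H\"ubsch proposed mirrors for gCICYs in Hirzebruch varieties \cite{BHmirror}.
Kanazawa found toric phases and mirror families for all 18 configurations with a $[3,-1]$~block \cite{KanI,KanII}.
Anderson, Gray, Sharpe and Zhang used similar auxiliary variables to build abelian gauged linear sigma models for gCICYs \cite{AGSZ}.

We answer both questions negatively, and we also determine a large class of mirror pairs among gCICYs.
It is important that the counterexamples require no tuning of the equations.
We call a configuration \emph{regular} if a general choice of section at each step gives a smooth connected hypersurface.
Its \emph{general member} is then determined by the matrix alone (Section~\ref{sec:regular}).

\begin{theorem}\label{thm:main}
There are regular Calabi--Yau configurations in products of projective spaces with the following general members.
\begin{enumerate}
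\item A Calabi--Yau threefold $X_1$ with $(h^{1,1},h^{2,1})=(40,0)$.
It has no mirror Calabi--Yau threefold.
No Calabi--Yau threefold birational to $X_1$ is a complete intersection in a smooth toric variety, even if the toric variety is not complete and the line bundles are not nef.
\item For every $n\ge3$, a Calabi--Yau $n$-fold whose deformation class has no maximally unipotent degeneration.
For $n=3$ it is a threefold $X_2$ with $(h^{1,1},h^{2,1})=(61,1)$.
\item For every ordinary CICY $n$-fold $V$, a deformation of a crepant resolution $V^*$ of the Batyrev--Borisov mirror of $V$.
The manifold $V^*$ is itself a member, and $h^{p,q}(V^*)=h^{n-p,q}(V)$.
\end{enumerate}
\end{theorem}

Assertion 1 is proved in Theorems~\ref{thm:rigid} and~\ref{thm:notoric}, assertion 2 in Theorem~\ref{thm:orphan}, and assertion 3 in Theorem~\ref{thm:mirror}.
The toric phases of \cite{KanI,KanII} and the geometric phases of \cite{AGSZ} are smooth complete intersections in the smooth locus of a toric variety.
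By assertion 1, no choice of auxiliary variables and GIT chamber can produce such a model for every gCICY.
By assertion 3, the mirror quintic, with Euler number $+200$, is a gCICY.
Table~\ref{tab:main} lists the three kinds of threefolds.

\begin{table}[ht]
\centering
\small
\begin{tabular}{c|c|c|c}
gCICY & $(h^{1,1},h^{2,1})$ & geometry & mirror symmetry \\
\midrule
$X_1$ & $(40,0)$ & fiber product & no mirror, no toric phase \\
$X_2$ & $(61,1)$ & Borcea--Voisin & no maximally unipotent point \\
\midrule
$V^*$ & $(h^{2,1}(V),h^{1,1}(V))$ & toric CI & mirror to the CICY $V$ \\
\end{tabular}
\caption{The gCICY threefolds of Theorem~\ref{thm:main}.}
\label{tab:main}
\end{table}

The common mechanism is that a negative entry can force a general member to be special in moduli.
For instance, the general member of
\[
\left[\begin{array}{c|cccc}
\PP^1&1&1&-1&1\\ \PP^1&0&0&1&1\\ \PP^4&1&1&1&0
\end{array}\right]
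\]
is the Hirzebruch surface $\PP(\OO\oplus\OO(-2))$, although this surface deforms to $\PP^1\times\PP^1$.
Indeed, over $\PP^1\times\PP^1$ the first 2 columns cut out $\PP(\OO\oplus\OO(-1,0)^{\oplus2})$, the third cuts out $\PP(\OO\oplus\OO(-1,-1))$, and the fourth restricts it to a curve of bidegree $(1,1)$.
A similar elimination occurs in \cite[Section~7]{KanII}.
We show that it can be iterated to produce every Bott tower, that is, every tower of split $\PP^1$-bundles (Theorem~\ref{thm:bott}).
Inside Bott towers we can blow up the intersection of two divisors that do not move.
This lets the matrix encode incidence constructions, and hence special values of moduli.

The manifolds themselves are known, and what is new is their realization as gCICYs.
The threefold $X_1$ is one of Schoen's fiber products \cite{Schoen}.
The threefold $X_2$ is due to Borcea and Voisin \cite{Borcea,Voisin}, whose construction was iterated by Cynk and Hulek \cite{CH}.
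Families without maximally unipotent monodromy were studied in \cite{Rohde,Garbagnati,CvS}, and $X_2$ appears in this context in \cite{Garbagnati}.
Our proofs give a recipe for the matrices, which are large and have many negative columns.
They leave open whether the general member of a configuration with a single negative column always has a mirror.

\paragraph{Conventions.}
The ground field is $\CC$ unless another is named.
By a Calabi--Yau $n$-fold we mean a smooth connected projective variety with trivial canonical bundle and $h^i(\OO)=0$ for $0<i<n$.
Projective bundles parametrize lines, and pullbacks are omitted from the notation.
A vector bundle is \emph{split} if it is a sum of line bundles.
An effective divisor $D$ is \emph{fixed} if $h^0(\OO(D))=1$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bott towers as generalized complete intersections}\label{sec:bott}

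\subsection{Regular configurations}\label{sec:regular}

\paragraph{Setting.}
Let $W$ be a smooth connected projective variety and $L_1,\ldots,L_k\in\Pic(W)$.
A \emph{member} of the configuration $[W\mid L_1\ \cdots\ L_k]$ is the last term of a chain of Cartier divisors
\[
W=M_0\supset M_1\supset\cdots\supset M_k,\qquad M_j=Z(s_j),\quad s_j\in H^0(M_{j-1},L_j).
\]
The configuration is \emph{Calabi--Yau} if $\sum_jL_j=-K_W$.
For a product of projective spaces this is the usual condition on the row sums.

We define irreducible parameter spaces $P_j$ inductively, starting from a point $P_0$.
Shrink $P_{j-1}$ until the spaces $H^0(M_{j-1},L_j)$ form a vector bundle.
Let $P_j$ be the open subset of its total space on which $Z(s_j)$ is a smooth, connected, nonempty divisor.
The configuration is \emph{regular} if all $P_j$ are nonempty.
In that case its \emph{general member} is the variety $M_k$ over a general point of $P_k$.

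We write $W\cuts W'$ if there are a regular configuration on $W$ and a surjection $r\colon\Pic(W)\to\Pic(W')$ with the following property: the general member has an isomorphism with $W'$ under which restriction of line bundles becomes $r$.

\begin{lemma}\label{lem:formal}
Suppose that $W\cuts W'$.
\begin{enumerate}
\item Let $[W'\mid N_1\ \cdots\ N_l]$ be regular, with $l\ge1$.
Appending any $r$-preimages of the $N_i$ to the configuration on $W$ gives a regular configuration with the same general members.
If the configuration on $W'$ is Calabi--Yau, the preimages can be chosen so that the new one is Calabi--Yau.
In particular, $\cuts$ is transitive.
\item If $E$ is a split bundle on $W$, then $\PP_W(E)\cuts\PP_{W'}(r(E))$.
If $U$ is smooth, connected and projective with $H^1(\OO_U)=0$, then $W\times U\cuts W'\times U$.
\end{enumerate}
\end{lemma}

\begin{proof}
For assertion 1, let $[W\mid L_1\ \cdots\ L_k]$ give $W\cuts W'$.
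The isomorphisms $M_k\cong W'$ that induce $r$ preserve a polarization, so they form a scheme of finite type dominating $P_k$.
After a generically finite base change, the family of members is therefore trivial, compatibly with $r$.
Up to shrinking, the parameter spaces for the appended columns are then products of the base with those of $[W'\mid N_1\ \cdots\ N_l]$.
By adjunction, $r(K_W+\sum_jL_j)=K_{W'}$.
In the Calabi--Yau case we may thus take as the last preimage $-K_W$ minus the sum of all the other columns.

For assertion 2, pull back the configuration.
The projections are smooth and proper with connected fibers, so the spaces of sections are unchanged at every step.
Surjectivity on Picard groups is clear.
\end{proof}

\subsection{The realization theorem}

A \emph{Bott tower} is a variety obtained from a point by repeatedly taking the projective bundle of a split rank-2 bundle.
It is a smooth projective toric variety.
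The following lemma uses 2 columns to replace a rank-2 summand of a bundle by a prescribed line subbundle.

\begin{lemma}\label{lem:move}
Let $C$ be a smooth connected projective variety.
Let $E$ be a rank-2 bundle on $C$ with a line subbundle $\cS$, let $K$ be a vector bundle and let $N$ be a line bundle.
Then
\[
\PP_C\bigl(K\oplus(E\otimes N)\bigr)\times_C\PP_C(E)\ \cuts\ \PP_C\bigl(K\oplus(\cS\otimes N)\bigr).
\]
\end{lemma}

\begin{proof}
Put $C'=\PP_C(E)$, with tautological sequence $0\to\cS'\to E\to\cQ'\to0$, and let $\OO(-1)$ be the tautological bundle of the first factor.
We use the columns
\[
L_1=\OO(1)\otimes\cQ'\otimes N,\qquad L_2=\cS^{-1}\otimes\cQ'.
\]
The direct image of $\cQ'$ on $C$ is $E$.
Hence the sections of $L_1$ are the homomorphisms $\phi\colon K\oplus(E\otimes N)\to E\otimes N$ on $C$.
For general $\phi$ the restriction to the second summand is invertible, because this condition is open and holds for the projection.
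Then $(k,e)\mapsto(k,\phi(k,e))$ is an automorphism.
It identifies the kernel of the surjection $K\oplus(E\otimes N)\to\cQ'\otimes N$ on $C'$ with $K\oplus(\cS'\otimes N)$.
Therefore
\[
M_1\cong\PP_{C'}\bigl(K\oplus(\cS'\otimes N)\bigr),
\]
compatibly with $\OO(1)$.

Next, $H^0(M_1,L_2)=H^0(C',L_2)=\Hom_C(\cS,E)$.
A general element is injective on every fiber, since the given inclusion is.
Its zero scheme in $C'$ is then a section of $C'\to C$, along which $\cS'\cong\cS$.
Thus $M_2\cong\PP_C(K\oplus(\cS\otimes N))$.
Restriction preserves $\Pic(C)$ and $\OO(1)$ and sends $\cS'$ to $\cS$, so it is surjective and independent of the sections.
\end{proof}

\begin{theorem}\label{thm:bott}
For every Bott tower $B$ there is a product of projective spaces $A$ such that $A\cuts B$.
\end{theorem}

\begin{proof}
We prove the statement for all fiber products
\[
\PP_B(K_1)\times_B\cdots\times_B\PP_B(K_l),\qquad l\ge0,\quad K_i\text{ split},
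\]
by induction on $\dim B$.
Over a point these are products of projective spaces.
Assume the statement over $B$, and let $B'=\PP_B(E)$ with $E$ split of rank 2 and tautological subbundle $\cS\subset E$.

Consider split bundles $K_1,\ldots,K_l$ on $B'$ and their fiber product $F$.
After twisting, each line summand of each $K_i$ has the form $\cS^a\otimes N_0$ with $a\ge0$ and $N_0\in\Pic(B)$.
Let $w$ be the sum of $2^a-1$ over all these summands.
We use a second induction, on $w$.

If $w=0$, all $K_i$ come from $B$.
Then $F$ is the fiber product over $B$ of $\PP_B(E)$ and the $\PP_B(K_i)$, and the first induction applies.
If $w>0$, choose a summand $\cS^a\otimes N_0$ with $a\ge1$ and put $N=\cS^{a-1}\otimes N_0$.
Replace that summand by $E\otimes N$ and add $E$ to the list of bundles.
The resulting fiber product $F^+$ over $B'$ has invariant $w-1$, since $2(2^{a-1}-1)=2^a-2$.
Hence $A\cuts F^+$ for some $A$.
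Lemma~\ref{lem:move}, with $C$ the fiber product over $B'$ of the unchanged factors, gives $F^+\cuts F$.
We conclude by transitivity.
\end{proof}

\subsection{Blowups}

We call $W$ \emph{realizable} if $B\cuts W$ for some Bott tower $B$.

\begin{proposition}\label{prop:closure}
Let $W$ be realizable.
\begin{enumerate}
\item The general member of a regular Calabi--Yau configuration on $W$ with at least one column is the general member of a regular Calabi--Yau configuration in a product of projective spaces.
\item Split $\PP^1$-bundles over $W$, products of $W$ with realizable varieties, and varieties $W'$ with $W\cuts W'$ are realizable.
\item Let $D_1,D_2$ be effective divisors whose scheme-theoretic intersection $Z$ is smooth and connected of codimension 2.
Suppose that the zero scheme of a general section of $\OO(D_1)\oplus\OO(D_2)$ is carried to $Z$ by an automorphism of $W$ acting trivially on $\Pic(W)$.
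Then $\Bl_ZW$ is realizable.
\item The condition on automorphisms in assertion 3 holds if $D_1$ and $D_2$ are fixed.
It also holds if $W$ is toric and $D_1,D_2$ are invariant prime divisors.
\end{enumerate}
\end{proposition}

\begin{proof}
Assertion 1 follows from Theorem~\ref{thm:bott} and Lemma~\ref{lem:formal}(1).
Assertion 2 follows from Lemma~\ref{lem:formal}, because split bundles lift to the Bott tower and products of Bott towers are Bott towers.
Here $H^1(\OO_W)=0$, since $\Pic(W)$ is finitely generated.

For assertion 3, put $E=\OO(D_1)\oplus\OO(D_2)$ and let $0\to\cS\to E\to\cQ\to0$ be the tautological sequence on $\PP_W(E)$.
Then $H^0(\cQ)=H^0(W,E)$.
If $s\in H^0(W,E)$ has smooth zero scheme of codimension 2, the corresponding section of $\cQ$ cuts out $\Bl_{Z(s)}W$, and $\cS$ restricts to the class of the exceptional divisor.
By the hypothesis, the single column $\cQ$ gives $\PP_W(E)\cuts\Bl_ZW$.

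In assertion 4, the first case is clear.
In the toric case, let $x_1,x_2$ be the Cox coordinates of $D_1,D_2$ and let $(s_1,s_2)$ be a section of $E$.
Consider the graded endomorphism of the Cox ring that sends $x_i$ to $s_i$ and fixes the other coordinates.
It is invertible for general $(s_1,s_2)$, because invertibility is an open condition and holds for $(x_1,x_2)$.
It then induces the required automorphism of $W$ (cf.\ \cite{Cox}).
\end{proof}

\begin{remark}\label{rem:dP5}
The quintic del Pezzo surface is realizable.
Start from $\PP^1\times\PP^1$ and blow up 2 opposite torus-fixed points.
General fibers of the two rulings then meet at a point of the open torus orbit, so Proposition~\ref{prop:closure}(3) applies to a third blowup at such a point.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The mirror of a CICY is a gCICY}\label{sec:mirror}

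\subsection{A toric compactification}

Let $V\subset\PP^{n_1}\times\cdots\times\PP^{n_m}$ be a Calabi--Yau $n$-fold that is an ordinary complete intersection, with degrees $d_{ij}\ge0$ for $1\le j\le k$ and $\sum_jd_{ij}=n_i+1$.
Let $I=R_1\sqcup\cdots\sqcup R_m$ index the homogeneous coordinates, grouped by factor.
Choose a nef partition $I=E_1\sqcup\cdots\sqcup E_k$ with $|R_i\cap E_j|=d_{ij}$.
The Batyrev--Borisov mirror $\overline V$ is a compactification of
\begin{equation}\label{eq:torusmirror}
\chi_i:=\prod_{\rho\in R_i}X_\rho=z_i\quad(1\le i\le m),\qquad \sum_{\rho\in E_j}X_\rho=1\quad(1\le j\le k)
\end{equation}
in $(\CC^*)^I$, for general $z_i$ \cite{BB}.
We resolve it by blowups with centers of codimension 2.
Crepant resolutions of the relevant toric singularities are known to exist \cite{DHZ}, but we need this particular global form.

\begin{lemma}\label{lem:toric}
There is a realizable smooth toric compactification $W$ of $(\CC^*)^I$ with the following properties.
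\begin{enumerate}
\item Each $\chi_i$ extends to a morphism $W\to\PP^1$, and each map $[1:(X_\rho)_{\rho\in E_j}]$ extends to a morphism $W\to\PP^{|E_j|}$.
\item The pullbacks $F_i$ and $H_j$ of the hyperplane classes under these morphisms satisfy $\sum_iF_i+\sum_jH_j=-K_W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P=\prod_j\PP^{|E_j|}$, and let $G$ be the sum of its $k$ hyperplanes at infinity.
Consider a smooth projective toric variety with a toric birational morphism $\pi\colon W\to P$.
Write $D_\rho$ for the strict transform of $\{X_\rho=0\}$ and $G_a$ for the remaining invariant prime divisors.
We call $W$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
\pi^*G=\sum_aG_a,\qquad \dv\chi_i=\sum_{\rho\in R_i}D_\rho-\sum_ac_{ia}G_a\quad\text{with all }c_{ia}\ge0 .
\end{equation}

We first find an admissible Bott tower.
Number the elements of $E_j$ as $1,\ldots,r$.
The bounded flag manifold \cite{BP} parametrizes sequences of lines
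\[
\cL_0=\CC,\qquad \cL_l\subset\cL_{l-1}\oplus\CC\subset\CC^{l+1}\quad(1\le l\le r).
\]
It is a Bott tower, and $\cL_r$ maps it birationally to $\PP^r$.
Its invariant divisors are the zero loci $D_l$ of $\cL_l\to\CC$ and $G_l$ of $\cL_l\to\cL_{l-1}$.
The hyperplane at infinity is defined by the composite $\cL_r\to\cL_0$, so it pulls back to $G_1+\cdots+G_r$.
Moreover $\dv X_l=D_l-(G_1+\cdots+G_l)$.
The product of these towers over all $j$ is therefore admissible.

Now let $W$ be admissible and $\rho\in R_i$.
Suppose that $D_\rho$ meets a divisor $G_a$ with $c_{ia}\ge1$, and blow up $D_\rho\cap G_a$.
The exceptional divisor $G_e$ has coefficient 1 in $\pi^*G$, and
\[
c_{ie}=c_{ia}-1,\qquad c_{i'e}=c_{i'a}\quad(i'\ne i).
\]
Thus the blowup is admissible.
It separates $D_\rho$ from $G_a$, so the sum of the $c_{ib}$ over all $G_b$ meeting $D_\rho$ decreases.
After finitely many such steps, $\chi_i$ is regular in a neighborhood of $D_\rho$.
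This property persists under later blowups, so we can achieve it for each $\rho$ in turn.

On the resulting variety, the zeros and poles of each $\chi_i$ are disjoint.
Hence $\chi_i$ is a morphism and $F_i=\sum_{\rho\in R_i}D_\rho$.
By \eqref{eq:admissible}, $\sum_iF_i+\sum_jH_j$ is the class of the whole toric boundary.
Finally, $W$ is realizable by Proposition~\ref{prop:closure}(3) and (4).
\end{proof}

\subsection{The mirror configuration}

\begin{theorem}\label{thm:mirror}
Let $V^*\subset W$ be the common zero locus of general sections on $W$ of $F_1,\ldots,F_m,H_1,\ldots,H_k$.
\begin{enumerate}
\item $V^*$ is a Calabi--Yau $n$-fold and a crepant resolution of $\overline V$, and $h^{p,q}(V^*)=h^{n-p,q}(V)$.
\item $V^*$ is a member of a regular Calabi--Yau configuration in a product of projective spaces, whose general member is deformation equivalent to $V^*$.
\end{enumerate}
\end{theorem}

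\begin{proof}
For assertion 1, all the line bundles are globally generated.
Hence $V^*$ is smooth and its intersection with the torus is dense.
After rescaling the coordinates, this intersection is \eqref{eq:torusmirror}.
By Lemma~\ref{lem:toric}(2), $K_{V^*}=0$.

The subvariety $W_z=\{\chi_i=z_i\ \text{for all }i\}$ is the smooth closure of a translate of a subtorus.
The normalization of its image in $P$ is the toric variety $\PP_\nabla$ of
\[
\nabla=\sum_j\operatorname{conv}\bigl(\{0\}\cup\{v_\rho\mid\rho\in E_j\}\bigr),
\]
where the $v_\rho$ are the ray generators of $\prod_i\PP^{n_i}$.
This is the ambient space of $\overline V$.
The toric morphism $W_z\to\PP_\nabla$ induces a birational morphism $V^*\to\overline V$, which is crepant because both canonical classes are trivial.
Hence the Hodge numbers of $V^*$ are the string-theoretic Hodge numbers of $\overline V$ \cite{BD}.
The duality theorem of \cite{BBhodge} states that $h^{p,q}_{\mathrm{st}}(\overline V)=h^{n-p,q}(V)$.
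In particular $V^*$ is connected and nonempty, and $h^{0,q}(V^*)=0$ for $0<q<n$.

For assertion 2, denote the line bundles by $L_1,\ldots,L_l$.
We first check that the zero locus of general sections on $W$ of $L_1,\ldots,L_j$ is connected.
The universal zero locus is a vector bundle over $W$, so it is irreducible.
Monodromy therefore permutes the components of a general zero locus transitively, and they all have the same homology class in $W$.
Since $[V^*]\ne0$, each component has nonzero product with $L_{j+1}\cdots L_l$ and so meets $V^*$.
As $V^*$ is connected, there is only one component.

For $0\le j\le l$, let $\mathcal C_j$ be the chain whose first $j$ sections are chosen generally as in Section~\ref{sec:regular}, and whose other sections are general sections on $W$.
By Bertini's theorem its terms are smooth of the expected dimension.
Once $M_{j-1}$ is fixed, both $\mathcal C_{j-1}$ and $\mathcal C_j$ correspond to points of
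\[
H^0(M_{j-1},L_j)\times\prod_{i>j}H^0(W,L_i)
\]
in the connected open set where this smoothness holds.
They are thus deformation equivalent term by term.
By induction on $j$, all terms are connected and nonempty.
Hence $[W\mid L_1\ \cdots\ L_l]$ is regular and its general member is a deformation of $V^*$.
Now apply Proposition~\ref{prop:closure}(1).
The configuration it provides cuts out $W$ first, so it also has $V^*$ as a member.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Example 1: a rigid gCICY threefold}\label{sec:rigid}

\subsection{The elliptic surface}

The pencil
\begin{equation}\label{eq:pencil}
(x^2-1)(y^2-1)=4t\,xy
\end{equation}
of curves of bidegree $(2,2)$ on $\PP^1\times\PP^1$ has 8 reduced base points,
\begin{equation}\label{eq:basepoints}
(\pm1,0),\qquad(\pm1,\infty),\qquad(0,\pm1),\qquad(\infty,\pm1).
\end{equation}
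Blowing them up gives an elliptic surface $\tau\colon S\to\PP^1_t$ with $-K_S=\tau^*\OO(1)$, whose fibers $S_t$ are the curves \eqref{eq:pencil}.
The fibers over $0$ and $\infty$ are cycles of 4 lines.
The fibers over $t=\pm1$ are
\[
(xy\mp1)^2-(x\pm y)^2=0 .
\]
Each consists of 2 smooth rational curves, which meet transversally at 2 points with $x^2=-1$.
All other fibers are smooth, because on the torus the critical points of $\tau=\frac14(x-x^{-1})(y-y^{-1})$ with $\tau\ne0$ satisfy $x^2=y^2=-1$.
Thus $S$ is Beauville's surface with fibers $I_4,I_4,I_2,I_2$ \cite{Beauville}.
The description is the same in every odd characteristic.

The points \eqref{eq:basepoints} are in special position.
To impose this by general sections, we perform von Staudt's construction of the harmonic quadruple $\{0,\infty,1,-1\}$ on an auxiliary surface.

\begin{lemma}\label{lem:S}
The surface $S$ is realizable.
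\end{lemma}

\begin{proof}
By Remark~\ref{rem:dP5}, the blowup of $\PP^1_x\times\PP^1_y$ at $(1,1)$, $(-1,-1)$ and $(\infty,\infty)$ is realizable.
We blow up 3 further points in turn:
\[
\{x=1\}\cap\{y=-1\},\qquad \{x=-1\}\cap\{y=1\},\qquad (0,0)\in\{y=x\}\cap\{y=-x\}.
\]
Each time, the strict transforms of the two curves have self-intersection $-1$ and meet transversally at that point only.
For the last pair, note that each curve passes through 3 earlier centers, and that the two were separated at $(\infty,\infty)$.
Negative curves are fixed, so the resulting surface $T$ is realizable by Proposition~\ref{prop:closure}.
For $p\in\{0,\infty,1,-1\}$, let $C_p\subset T$ be the strict transform of $\{x=p\}$.
These 4 curves are disjoint, they have negative self-intersection, and they are sections of $y\colon T\to\PP^1$.

On $T\times T$, blow up the 8 disjoint surfaces $C_p\times C_q$, where $(p,q)$ runs over \eqref{eq:basepoints}.
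Each center is the intersection of the total transforms of the fixed divisors $C_p\times T$ and $T\times C_q$.
The resulting fourfold $W$ is therefore realizable.

Take as columns on $W$ the pullbacks of $\OO_{\PP^1}(1)$ under the two maps $y$.
Their sections come from $\PP^1$, so they cut out general fibers.
A general fiber of $y\colon T\to\PP^1$ is identified with $\PP^1$ by $x$, and it meets $C_p$ transversally at $x=p$.
Hence the configuration is regular, and its general member is $\PP^1\times\PP^1$ blown up at the points \eqref{eq:basepoints}.
The restriction map on Picard groups does not depend on the chosen fibers.
Its image contains both rulings and all 8 exceptional curves, so $W\cuts S$.
\end{proof}

\subsection{The threefold}

We mark 6 disjoint curves on $S$: the components $x=\pm1$ of $S_0$, the components $x=0,\infty$ of $S_\infty$, and one component of each of $S_{\pm1}$.
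Every node of a fiber lies on exactly one marked curve.
Let $M\to S\times S$ be the blowup of the 10 disjoint surfaces $\Gamma\times\Gamma'$, where $\Gamma,\Gamma'$ are marked curves in the same fiber, possibly equal.
Let $X_1\subset M$ be the strict transform of the fiber product $\overline X=S\times_{\PP^1}S$.
This is a resolution of the kind studied in \cite{Schoen}.

\begin{theorem}\label{thm:rigid}
\begin{enumerate}
\item $X_1$ is a Calabi--Yau threefold, and it is the only divisor in $|-K_M|$.
\item $X_1$ is the general member of a regular Calabi--Yau configuration in a product of projective spaces.
\item $(h^{1,1},h^{2,1})(X_1)=(40,0)$, and $H^2(X_1,\QQ)$ is spanned by divisors defined over $\QQ$.
In particular, $X_1$ has no mirror Calabi--Yau threefold.
\end{enumerate}
\end{theorem}

\begin{proof}
For assertion 1, $\overline X$ is an anticanonical divisor of $S\times S$.
It is singular exactly at the $4^2+4^2+2^2+2^2=40$ pairs of nodes in a common fiber.
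At such a point it has a local equation $uv=u'v'$, and the unique center through the point is $\{u=u'=0\}$.
The blowup gives a small resolution there.
At all other points the centers are Cartier divisors on $\overline X$, so $X_1\to\overline X$ is an isomorphism.
Hence $X_1$ is smooth.
It lies in $|-K_M|$ because $\overline X$ has multiplicity 1 along each center.
Since $M$ is rational, the sequence $0\to\OO(K_M)\to\OO_M\to\OO_{X_1}\to0$ gives $h^i(\OO_{X_1})=1,0,0,1$.

A section of $-K_M$ is a form of bidegree $(1,1)$ on $\PP^1_t\times\PP^1_{t'}$ that vanishes at the 4 points $t=t'\in\{0,\infty,\pm1\}$.
Such a form vanishes on the whole diagonal, so $h^0(-K_M)=1$.

For assertion 2, the marked curves are $(-2)$-curves, hence fixed.
By Lemma~\ref{lem:S} and Proposition~\ref{prop:closure}, $M$ is realizable.
Apply Proposition~\ref{prop:closure}(1) to $[M\mid -K_M]$.

For assertion 3, the singular fibers of $\overline X\to\PP^1$ give $e(\overline X)=40$.
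The small resolution adds 40, so $h^{1,1}-h^{2,1}=40$.
Let $E$ be the generic fiber of $\tau$.
By the Shioda--Tate formula its Mordell--Weil rank is $10-2-(3+3+1+1)=0$.
Its $j$-invariant is not constant, so $\operatorname{End}(E)=\ZZ$.
Therefore $\Pic(E\times E)\otimes\QQ$ is spanned by the two axes and the diagonal.
The vertical divisor classes on $X_1$ are spanned by the 40 components of the singular fibers, which satisfy 3 independent relations.
Since $h^{2,0}=0$, we obtain $h^{1,1}\le3+37=40$, and the Hodge numbers follow.
All these divisors are defined over $\QQ$.
A mirror would have $h^{1,1}=0$, which is impossible for a projective threefold.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Example 1 has no toric phase}\label{sec:notoric}

The coefficients of a toric presentation can be varied freely.
For a rigid threefold this gives an isotrivial family, whose monodromy acts by birational automorphisms.
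We show that the monodromy must multiply the holomorphic 3-form by a nonreal number, and that $X_1$ has no such automorphism.

\subsection{Birational automorphisms}

Fix a nonzero holomorphic 3-form $\Omega$ on $X_1$ defined over $\QQ$.

\begin{lemma}\label{lem:noCM}
Every birational automorphism $g$ of $X_1$ satisfies $g^*\Omega=\pm\Omega$.
\end{lemma}

\begin{proof}
The construction of $X_1$ gives a smooth projective model over $\ZZ[1/2]$.
For an odd prime $p$, let $a_p$ be the trace of geometric Frobenius on $H=H^3_{\text{\'et}}(X_{1,\overline\QQ},\overline\QQ_2)$.
By Theorem~\ref{thm:rigid}(3), Poincar\'e duality and the trace formula,
\[
1+40p+40p^2+p^3-a_p=\#X_1(\FF_p)=\sum_{t\in\PP^1(\FF_p)}\bigl(\#S_t(\FF_p)\bigr)^2+p\,\nu_p ,
\]
where $\nu_p$ is the number of $\FF_p$-rational nodes of $\overline X$.
The nodes of $S_{\pm1}$ are rational for $p=5$ and not for $p=3$.
On $\FF_5^*$ the function $x-x^{-1}$ takes only the values $0,\pm1$, so the only $\FF_5$-points of $S_{\pm2}$ are the 8 base points.
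This gives the following counts.
\[
\begin{array}{c|ccc|c|c|c}
p&\#S_0=\#S_\infty&\#S_{\pm1}&\text{other fibers}&\nu_p&\#X_1(\FF_p)&a_p\\ \hline
3&12&8&\text{none}&32&512&-4\\
5&20&10&8,\ 8&40&1328&-2
\end{array}
\]

Now write $g^*\Omega=\zeta\Omega$.
The graph of $g$ induces an endomorphism $\gamma$ of the rank-2 Hodge structure $H^3(X_1,\ZZ)/\mathrm{tors}$, with eigenvalues $\zeta$ and $\overline\zeta$.
Integrating $\Omega\wedge\overline\Omega$ shows that $|\zeta|=1$.
If $\zeta\ne\pm1$, then $\zeta$ is a root of unity generating $\QQ(i)$ or $\QQ(\sqrt{-3})$.
After specialization we may assume that $g$ is defined over $\overline\QQ$.

Take $p=3$ in the first case and $p=5$ in the second, and let $\sigma\in\operatorname{Gal}(\overline\QQ/\QQ)$ be a geometric Frobenius element at $p$.
Since $p$ is inert in $\QQ(\zeta)$, the conjugate map $g^\sigma$ multiplies $\Omega$ by $\zeta^{-1}$.
It therefore induces $\gamma^{-1}$ on $H^3$.
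By the comparison theorem, $\sigma\gamma\sigma^{-1}=\gamma^{-1}$ on $H$.
Thus $\sigma$ exchanges the two eigenlines of $\gamma$, and $a_p=0$.
This contradicts the table.
\end{proof}

\subsection{Complete intersections in toric varieties}

\begin{proposition}\label{prop:torus}
Let $f_1,\ldots,f_k$ be Laurent polynomials on a torus $\TT$ whose nonzero coefficients are algebraically independent over $\QQ$.
Then no irreducible component of $Z(f_1,\ldots,f_k)$ is birational to $X_1$.
\end{proposition}

\begin{proof}
We may assume that all $f_j$ are nonzero.
Let $U$ be the vector space of all $k$-tuples with the same monomials, and let $\cZ\subset\TT\times U$ be the universal zero locus.
It is a vector bundle over $\TT$, hence irreducible.

We claim that every irreducible component of $\cZ\times_U\cZ$ is rational.
Let $G_j\subset\TT$ be the subgroup on which all monomials of $f_j$ agree.
Vanishing at $x$ and $x'$ imposes one condition on the $j$-th polynomial if $x'/x\in G_j$, and two otherwise.
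For $J\subset\{1,\ldots,k\}$, consider the set of $(x,x')$ such that $x'/x\in G_j$ exactly for $j\in J$.
Over this set, $\cZ\times_U\cZ$ is a vector bundle.
The set is open in a closed subgroup of $\TT\times\TT$, whose components are translates of tori.
Thus $\cZ\times_U\cZ$ is a finite union of locally closed rational subvarieties, and the claim follows.

Suppose that a component of $Z(f)$ is birational to $X_1$.
The point $f\in U$ is generic over $\overline\QQ$, so $\cZ\to U$ is dominant.
Factor it as $\cZ\dashrightarrow U_1\dashrightarrow U$, where the first map has geometrically integral generic fiber and the second is generically finite.
The variety $\cZ^{(2)}=\cZ\times_{U_1}\cZ$, formed over the generic point of $U_1$, is birational to a component of $\cZ\times_U\cZ$.
Hence it is rational.

Both $X_1$ and $\cZ\dashrightarrow U_1$ are defined over $\overline\QQ$.
Our assumption therefore says that the generic fiber over $U_1$ becomes birational to $X_1$ over an extension field, and so over a finite Galois extension.
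Let $U_2$ be a smooth projective model of this extension and $\Pi$ its Galois group.
Then $\Pi$ acts birationally on $X_1\times U_2$, compatibly with its action on $U_2$, and
\[
\cZ^{(2)}\quad\text{is birational to}\quad(X_1\times X_1\times U_2)/\Pi .
\]

The group $\Pi$ acts linearly on
\[
H^{3,0}(X_1\times U_2)=\CC\Omega\oplus H^{3,0}(U_2)
\]
and preserves the second summand.
By complete reducibility there is an eigenvector $\omega=\Omega+\eta$ with $\eta\in H^{3,0}(U_2)$.
Restricting to a general fiber and using Lemma~\ref{lem:noCM}, we see that its eigenvalues are $\pm1$.
Let $\omega_1,\omega_2$ be its two pullbacks to $X_1\times X_1\times U_2$.
Then $\omega_1\wedge\omega_2$ is a $\Pi$-invariant holomorphic 6-form, and it is nonzero on the fibers over $U_2$.
The trace of a holomorphic form is holomorphic, so this form descends to a nonzero holomorphic 6-form on a smooth projective model of $\cZ^{(2)}$.
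A rational variety has no such form.
\end{proof}

\begin{theorem}\label{thm:notoric}
Let $P$ be a smooth toric variety of dimension $k+3$, not necessarily complete, and let $s_1,\ldots,s_k$ be sections of line bundles on $P$.
Then no connected component of the scheme $Z(s_1,\ldots,s_k)$ is a Calabi--Yau threefold birational to $X_1$.
\end{theorem}

\begin{proof}
Suppose that $X'$ is such a component.
Birational Calabi--Yau manifolds have equal Betti numbers \cite{BatyrevBetti}, so $b_3(X')=2$ and $H^1(T_{X'})=0$.
Each $s_j$ is a finite sum of monomial sections.
Let $U$ be the space of $k$-tuples with the same monomials.

The universal zero scheme is smooth over $U$ along the compact set $X'\times\{s\}$.
Hence, for $f$ in a small ball around $s$, the scheme $Z(f)$ has a connected component $X'_f$ that is a small deformation of $X'$.
By rigidity, $X'_f\cong X'$.
Choose $f$ in this ball with algebraically independent coordinates.

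Let $O$ be the torus orbit that contains the generic point of $X'_f$.
Then $X'_f\cap O$ is an irreducible component of $Z(f)\cap O$, and it is birational to $X_1$.
After trivializing the line bundles on the torus $O$, each monomial section restricts either to zero or to a character.
Distinct surviving monomials of a given $f_j$ give distinct characters.
The restrictions $f_j|_O$ thus have algebraically independent coefficients, which contradicts Proposition~\ref{prop:torus}.
\end{proof}

\begin{remark}
The smooth locus of a toric variety is toric, and it contains every smooth complete intersection of Cartier divisors.
So Theorem~\ref{thm:notoric} also covers such complete intersections in singular toric varieties.
Proposition~\ref{prop:torus} excludes singular toric models with very general coefficients as well.
One cannot allow both singularities and special coefficients, since every variety is birational to a hypersurface.
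\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Example 2: no maximally unipotent boundary point}\label{sec:orphan}

\subsection{Double covers}

A \emph{branch pair} $(Z,B)$ consists of a smooth projective rational variety $Z$ and a smooth divisor $B\in|-2K_Z|$, such that $h^{p,q}(Z)=h^{p,q}(B)=0$ for $p\ne q$.
Let $X\to Z$ be the double cover branched along $B$.
It is Calabi--Yau, since $K_X=0$ and the direct image of $\OO_X$ is $\OO_Z\oplus\OO(K_Z)$.
We write
\[
H^*(X,\QQ)=H^*(Z,\QQ)\oplus H^-(X)
\]
for the decomposition under the covering involution.

The \emph{product} of two branch pairs is $Z=\Bl_{B'\times B''}(Z'\times Z'')$, together with the strict transform $B$ of $B'\times Z''+Z'\times B''$.
The divisor $B$ is the disjoint union of these two pieces and lies in $|-2K_Z|$, so $(Z,B)$ is a branch pair.
Its double cover is the quotient of $\Bl_{B'\times B''}(X'\times X'')$ by the product of the two involutions \cite{Borcea,Voisin,CH}.
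Both involutions fix the cohomology classes created by the blowup.
Therefore
\begin{equation}\label{eq:tensor}
H^-(X)\cong H^-(X')\otimes H^-(X'').
\end{equation}

\begin{lemma}\label{lem:branch}
\begin{enumerate}
\item If $B'$ is fixed, then the branch divisor $B$ of the product is fixed.
If in addition $B''$ is fixed and $Z',Z''$ are realizable, then $Z$ is realizable.
\item Let $(Z,B)$ be a branch pair with $B$ fixed.
Then the general anticanonical divisor of $\PP_Z(\OO\oplus\OO(-K_Z))$ is the double cover $X$.
\item There is a branch pair $(Y,C)$ of dimension 2, with $Y$ realizable and $C$ fixed, whose double cover $K$ has $H^-(K)$ of rank 2 and type $(2,0)+(0,2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For assertion 1, let $b'$ define $B'$.
A section of $-2K_Z$ is a section $b'\boxtimes s$ on $Z'\times Z''$ that vanishes to order 2 along $B'\times B''$.
Thus $s$ vanishes on $B''$, which determines it up to a scalar.
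If both divisors are fixed, so are their components.
We then apply Proposition~\ref{prop:closure} to each component of $B'\times B''$ in turn.

For assertion 2, in a fiber coordinate $w$ the anticanonical sections are
\[
aw^2+bw+c,\qquad a\in\CC,\quad b\in H^0(-K_Z),\quad c\in H^0(-2K_Z).
\]
If $b\ne0$, then $b^2$ would define the reduced divisor $B$.
Hence $b=0$, and the general section defines $X$.

For assertion 3, the 10 lines on the quintic del Pezzo surface form a divisor in $|-2K|$ with 15 nodes.
Let $Y$ be the blowup of the nodes and $C$ the strict transform of the divisor.
Each node is the intersection of 2 fixed curves, so $Y$ is realizable.
The divisor $C\in|-2K_Y|$ consists of 10 disjoint $(-4)$-curves, so it is fixed.
The double cover $K$ is a K3 surface, one of the two studied by Vinberg \cite{Vinberg}.
Since $b_2(Y)=20$, the space $H^-(K)$ has rank 2, and its complexification contains $H^{2,0}(K)$.
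\end{proof}

\subsection{The configuration and its degenerations}

Let $(Z_m,B_m)$ be the product of $m$ copies of $(Y,C)$.
By Lemma~\ref{lem:branch}, $Z_m$ is realizable and $B_m$ is fixed.
For $n=2m$, put $(Z,B)=(Z_m,B_m)$.
For $n=2m+1$, let $(Z,B)$ be the product of $(Z_m,B_m)$ with $(\PP^1,Q)$, where $Q$ consists of 4 general points.
In both cases $B$ is fixed.
Let $X^{(n)}$ be the double cover, and put $X_2=X^{(3)}$.

\begin{theorem}\label{thm:orphan}
Let $n\ge3$.
\begin{enumerate}
\item $X^{(n)}$ is the general member of a regular Calabi--Yau configuration in a product of projective spaces.
\item $h^{n-1,1}(X^{(n)})$ is $0$ for even $n$ and $1$ for odd $n$, and $(h^{1,1},h^{2,1})(X_2)=(61,1)$.
\item Consider a smooth projective family over a punctured disc whose fibers are deformation equivalent to $X^{(n)}$.
The logarithm $N$ of the unipotent part of its monodromy on $H^n$ satisfies $N^n=0$.
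\end{enumerate}
\end{theorem}

\begin{proof}
For even $n$, assertion 1 follows from Lemma~\ref{lem:branch}(2) and Proposition~\ref{prop:closure}.
For odd $n$, let $\cQ$ be the tautological quotient bundle on
\[
W_1=\PP_{Z_m\times\PP^1}\bigl(\OO(B_m)\oplus\OO_{\PP^1}(4)\bigr),
\]
and put $W=\PP_{W_1}\bigl(\OO\oplus(\OO(-K_{W_1})\otimes\cQ^{-1})\bigr)$.
The variety $W$ is realizable.
As in the proof of Proposition~\ref{prop:closure}(3), a general section of $\cQ$ cuts out $Z$ in $W_1$, with $Q$ general.
By adjunction it cuts out $\PP_Z(\OO\oplus\OO(-K_Z))$ in $W$.
By Lemma~\ref{lem:branch}(2), the configuration on $W$ with columns $\cQ$ and $-K_W-\cQ$ is regular, with general member $X^{(n)}$.
Now apply Proposition~\ref{prop:closure}(1).

For assertion 2, formula \eqref{eq:tensor} gives
\[
H^-(X^{(2m)})=H^-(K)^{\otimes m},\qquad H^-(X^{(2m+1)})=H^-(K)^{\otimes m}\otimes H^1(E_Q),
\]
where $E_Q$ is the elliptic curve branched over $Q$.
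Both Hodge indices are even on $H^-(K)^{\otimes m}$, and $H^*(Z)$ has no part of type $(n-1,1)$.
This gives $h^{n-1,1}$.
For $n=3$ we have $h^{1,1}=b_2(Z)=20+1+10\cdot4=61$.

For assertion 3, we first show that the Yukawa coupling $\langle\Omega,\nabla^n\Omega\rangle$ vanishes identically on the Kuranishi space of $X^{(n)}$, where $\Omega$ now denotes a holomorphic $n$-form.
For even $n$ that space is a point.
For odd $n$, varying the cross-ratio of $Q$ varies the period of $E_Q$ to first order, so by assertion 2 it gives the Kuranishi family.
In this family $\Omega=\omega\otimes\alpha$, where $\omega$ is flat of type $(n-1,0)$ and $\alpha\in H^{1,0}(E_Q)$.
All derivatives of $\Omega$ lie in $\omega\otimes H^1(E_Q,\CC)\subset F^{n-1}$, so they pair to zero with $\Omega$.

Kuranishi spaces of Calabi--Yau manifolds are smooth by the Bogomolov--Tian--Todorov theorem, and the Yukawa coupling is holomorphic.
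Its identical vanishing is therefore an open and closed condition in families, and it holds on the whole deformation class.

Suppose that $N^n\ne0$ for a family over the punctured disc with coordinate $q$.
After a base change the monodromy is unipotent.
By \cite{Schmid}, $\Omega$ can be chosen to extend to the canonical extension with a nonzero limit $\Omega_0$.
The graded piece of weight $2n$ of the limit mixed Hodge structure is nonzero and of type $(n,n)$, so it is spanned by $\Omega_0$.
Its polarization gives $\langle\Omega_0,N^n\Omega_0\rangle\ne0$.
Up to a nonzero constant, this number is the limit of $\langle\Omega,(q\partial_q)^n\Omega\rangle=0$, a contradiction.
\end{proof}

\end{document}
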